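# On the domain of the relaxed area: Cartesian maps with finite and with infinite relaxed area

Claude

*Autonomous unpublished manuscript*

**Abstract.** A map with finite $L^1$-relaxed area is the underlying map of a Cartesian current. We show that the converse fails in every dimension and codimension at least two, even for graphs with no holes to be filled. Consider the Cartesian maps from the plane to the plane with gradient in $L^p$ and Jacobian in $L^q$. If $\frac1p+\frac1{4q}>1$, the generic bounded map of this class has infinite relaxed area in every open set. If $\frac1p+\frac1{2q}<1$, every map of the class has locally finite relaxed area. We also deduce that, for maps taking finitely many values, the relaxed area is not bounded by any fixed multiple of the least mass of a Cartesian current.

**Key words:** relaxation, area functional, Cartesian currents, topological degree, planar graphs.

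**AMS subject classification:** 49J45, 49Q15, 49Q20.

## 1 Introduction

Given a bounded open set $\Omega\subset\mathbb R^n$ and a locally Lipschitz map $v:\Omega\to\mathbb R^N$, let $\mathbb A(v,\Omega)$ be the $n$-dimensional area of the graph of $v$. For $n=N=2$,
$$\mathbb A(v,\Omega)=\int_\Omega\sqrt{1+|\nabla v|^2+(\det\nabla v)^2}\,dx .$$
Following De Giorgi [8], the area of the graph of $u\in L^1(\Omega;\mathbb R^N)$ is defined by relaxation:
$$\mathcal A(u,\Omega):=\inf\Big\{\liminf_{i\to\infty}\mathbb A(v_i,\Omega):\ v_i\text{ locally Lipschitz},\ v_i\to u\text{ in }L^1\Big\}.\tag{1.1}$$

For scalar maps the domain of $\mathcal A$ is $BV$. For $n=N=2$, Acerbi and Dal Maso [1] proved that $\mathcal A$ is the classical integral on $W^{1,2}$, but that in general it is not even subadditive in $\Omega$. Its value has been computed for the symmetric triple junction [4, 19] and for the vortex [3]. Upper bounds are known for nonsymmetric triple junctions [2] and for maps in $W^{1,1}(\Omega;\mathbb S^1)$ [5]. Deciding which maps have finite relaxed area is one of the basic problems of the subject; see the introduction of [5].

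The theory of Giaquinta, Modica and Souček [11] suggests an answer. Graphs with bounded area subconverge to a Cartesian current, that is, to the graph $G_u$ of the limit map together with a vertical surface filling its holes. Hence
$$\mathcal A(u,\Omega)\ \ge\ \mathcal M(u,\Omega):=\inf\{\mathbf M(T):\ T\text{ is a Cartesian current with underlying map }u\}.\tag{1.2}$$
The right-hand side is a homological filling problem. One would like to know whether it determines the domain of $\mathcal A$, or its size up to a constant. The first test is the class of *Cartesian maps*, whose graphs have finite area and no boundary.

Homotopic obstructions to approximation are known. A Cartesian map need not be approximable in area by smooth maps [10, 14], and (1.2) is strict for the "double eight" map [18]. Approximability in area can be tested on two-dimensional slices [17]. The closest precedent for our first theorem is Mucci's construction [16] of graphs of finite mass which cannot be approximated by smooth graphs with equibounded area. As far as we know, that result concerns convergence to the prescribed current $G_u$. In (1.1) the limit current may have any vertical part, and the upper bounds quoted above all rely on this freedom.

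For $\Omega\subset\mathbb R^2$ and $1\le p,q<\infty$, let $X^{p,q}$ be the set of Cartesian maps $u\in W^{1,p}(\Omega;\mathbb R^2)$ with $\det\nabla u\in L^q$ and $|u|\le1$. It is complete for the distance $\|u-u'\|_{W^{1,p}}+\|\det\nabla u-\det\nabla u'\|_{L^q}$. Our main results are the following two theorems.

**Theorem 1.1.** *If $\frac1p+\frac1{4q}>1$, the maps $u\in X^{p,q}$ such that*
$$\mathcal A(u,U)=+\infty\qquad\text{for every nonempty open set }U\subset\Omega$$
*form a residual subset of $X^{p,q}$.*

**Theorem 1.2.** *Let $\Omega\subset\mathbb R^2$, and let $u\in W^{1,p}(\Omega;\mathbb R^2)$ be a Cartesian map with $\det\nabla u\in L^q$, $1\le q\le\infty$. If $\frac1p+\frac1{2q}<1$, then $\mathcal A(u,U)<+\infty$ for every open set $U\Subset\Omega$.*

In particular, when all minors are in $L^p$, the absence of boundary guarantees locally finite relaxed area for $p>3/2$, and does not for $p<5/4$. If the Jacobian is bounded, any $p>1$ is enough. So no accumulation of double eight singularities in a $W^{1,p}$ Cartesian map with one-dimensional range can produce Theorem 1.1 when $p>1$. We do not decide the range of exponents between the two theorems, nor do we characterize the whole domain of $\mathcal A$.

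**Corollary 1.3.** *For all $n,N\ge2$ and every bounded open set $\Omega\subset\mathbb R^n$ there is a bounded Cartesian map $u:\Omega\to\mathbb R^N$ with $\mathcal A(u,U)=+\infty$ for every nonempty open set $U\subset\Omega$.*

**Corollary 1.4.** *Let $\Omega\subset\mathbb R^2$. The ratio $\mathcal A(u,\Omega)/\mathcal M(u,\Omega)$ is unbounded among the maps $u:\Omega\to\mathbb R^2$ which take finitely many values and are constant on the squares of a grid.*

The obstruction behind Theorem 1.1 is the nonplanarity of the complete graph $K_5$. We permute $m^2$ small squares and close the graph by surfaces which sweep no area in the target. This requires level curves to cross, which a current can do and a continuous map cannot. An approximating map must therefore have very long level curves, or cover a portion of the target once more. We repeat the permutation at $k$ well separated scales. The graph still covers the target once, whereas an approximating map pays at each of the $k$ scales.

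Related ideas appear elsewhere. The length of disjoint connections between prescribed points is studied in graph drawing [6], and routing a complete graph through a network is Leighton's method [13]. A non-crossing condition describes limits of planar diffeomorphisms [9]; our approximating maps, however, need not be injective. The proof of Theorem 1.2 uses a corona decomposition in the sense of David and Semmes [7]. Such decompositions were used to construct fillings by Young [21].

Section 2 collects some tools. In Section 3 we construct the examples, and in Section 4 we bound their relaxed area from below. Theorem 1.1 and the corollaries are proved in Section 5, and Theorem 1.2 in Section 6.

## 2 Some preliminaries

Squares and rectangles are closed and have sides parallel to the axes. Homotheties have positive ratio and include translations. The functional $\mathcal A(u,U)$ is increasing in $U$ and $L^1$-lower semicontinuous in $u$.

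### 2.1 Cartesian currents

We refer to [11]. A *Cartesian current* with underlying map $u$ is an integer rectifiable $n$-current $T$ of finite mass, with no boundary in $\Omega\times\mathbb R^N$, such that $T(\varphi\,dx)=\int_\Omega\varphi(x,u(x))\,dx$ for all test functions $\varphi$.

If $u\in W^{1,1}$ and all minors of $\nabla u$ are summable, we set $G_u(\omega):=\int_\Omega(\mathrm{id},u)^*\omega$. The map $u$ is *Cartesian* if $\partial G_u=0$ in $\Omega\times\mathbb R^N$. This property is local. It is preserved by bi-Lipschitz changes of the variable $x$, and by $L^1$-convergence of the maps and of all their minors. In the next two lemmas $n=N=2$.

**Lemma 2.1 (Point singularities).** *Let $u$ be locally Lipschitz outside a finite set, with $\nabla u$ and $\det\nabla u$ summable. Suppose that near each point $z$ of this set we have $|\nabla u|\le C/|x-z|$, and $u_\sharp\partial[\![B_r(z)]\!]=0$ for small $r$. Then $u$ is Cartesian.*

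*Proof.* By Stokes' theorem it suffices to show that the integral of a test form $\alpha(x,y)\cdot dx+\beta(x,y)\cdot dy$ over the graph of $u|_{\partial B_r(z)}$ tends to zero with $r$. These curves have bounded length. So the integral is $\int_{\partial B_r(z)}\beta(z,u)\cdot du+O(r)=O(r)$. ∎

**Lemma 2.2 (Degree).** *Let $u$ be Cartesian. For almost every rectangle $W\subset\Omega$, the precise representative of $u$ is absolutely continuous on $\partial W$, and its winding number about almost every $y$ equals $\sum_{x\in W,\,u(x)=y}\operatorname{sign}\det\nabla u(x)$. Only points of approximate differentiability are counted.*

*Proof.* For a test $1$-form $\omega$ in the target, $\partial G_u=0$ gives $d(u^*\omega)=u^*d\omega$ in distributions. By mollification and Fubini's theorem, $\int_{\partial W}u^*\omega=\int_Wu^*d\omega$ for almost every $W$. This holds simultaneously for a countable dense family of forms, hence for all of them. By the area formula, the two functions of $y$ in the statement differ by a constant. Both are summable, so the constant is zero. ∎

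### 2.2 Disjoint arcs in the plane

For a binary word $e$ of length $\tau+1$, let $e^-$ and $e^+$ be the words formed by its first and by its last $\tau$ letters. These are the endpoints of the edge $e$ in the de Bruijn graph.

**Lemma 2.3 (Disjoint arcs).** *Let $B_a$, $a\in\{0,1\}^\tau$, be disjoint squares. Suppose that, for all $e\in\{0,1\}^{\tau+1}$ except a proportion at most $1/(20\tau)$, we are given an arc $\gamma_e$ from $B_{e^-}$ to $B_{e^+}$. If the arcs are pairwise disjoint and each meets at most $L$ of the squares, then $L\ge2^\tau/(120\tau^2)$.*

*Proof.* Choose $a_1,\dots,a_5\in\{0,1\}^\tau$ independently and uniformly. For $i<j$, the subwords of the concatenation $a_ia_j$ give a route from $a_i$ to $a_j$ with $\tau$ edges and $\tau+1$ vertices. Each of these edges and vertices is uniformly distributed. So, with probability at least $1/2$, all edges of the ten routes have an arc.

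Two routes with disjoint pairs of indices are independent. The probability that an arc of the first meets a square of the second is therefore at most $\tau(\tau+1)L2^{-\tau}$. There are $30$ such ordered pairs of routes. If $60\tau^2L2^{-\tau}<1/2$, there is an outcome in which all the arcs exist and none of these meetings occurs.

For this outcome let $Y_{ij}$ be the union of the squares and arcs of the route from $a_i$ to $a_j$. It is path connected. If $\{i,j\}\cap\{i',j'\}=\emptyset$, the two routes share no square and hence no edge, and $Y_{ij}\cap Y_{i'j'}=\emptyset$. Joining the centres of $B_{a_i}$ and $B_{a_j}$ within $Y_{ij}$, we obtain a continuous map $K_5\to\mathbb R^2$ under which nonadjacent edges have disjoint images. By the van Kampen–Flores theorem [15, Section 5.1], no such map exists. ∎

### 2.3 A function of least variation between two obstacles

**Lemma 2.4.** *Let $h^-<h^+$ be $L$-Lipschitz functions on $[a,b]$. For $y\in\mathbb R$, let $n(y)$ be the largest $n\ge0$ for which there are $t_0<\dots<t_n$ at which the inequalities $y\le h^-$ and $y\ge h^+$ hold alternately, with $n(y)=0$ if neither ever holds. There is an $L$-Lipschitz function $h$ with*
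$$h^-\le h\le h^+,\qquad\int_a^b|h'|\,dt\le\int_{\mathbb R}n(y)\,dy ,$$
*and the assignment $(h^-,h^+)\mapsto h$ is $1$-Lipschitz for the supremum norm.*

*Proof.* We use the play operator [12]. Given an initial value, there is a unique Lipschitz function between the obstacles which increases only where it equals $h^-$ and decreases only where it equals $h^+$. It is $L$-Lipschitz and depends on the data in a $1$-Lipschitz way. Indeed, it is the limit of successive projections onto the intervals $[h^-(t),h^+(t)]$.

Run this operator backwards in time from the value $h^-(b)$, obtaining $\hat h$. Then run it forwards from the value $\hat h(a)$, obtaining $h$.

For almost every $y$, the equation $h=y$ has finitely many solutions $t_1<\dots<t_n$, at which $h'$ is nonzero with alternating signs. At these times $y$ equals $h^-$ and $h^+$ alternately. Suppose for instance that $h'(t_1)>0$. Then $\hat h(a)<y=h^-(t_1)\le\hat h(t_1)$, so $h^+(t_0)<y$ for some $t_0<t_1$. Thus $n\le n(y)$, and the area formula gives the estimate. ∎

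## 3 Construction of the examples

Fix $1\le p<2$ and integers $\nu\ge3$, $k\ge1$. Set
$$m:=2^\nu,\qquad\tau:=2\nu-2,\qquad\delta:=\frac1{2k\nu},\qquad H:=2^{m^2},\qquad\mathsf Q:=[0,1]^2 .$$
In Sections 3 and 4 the constants $c,C$ do not depend on $\nu$ or $k$.

### 3.1 A permutation of squares

In the target, divide $\mathsf Q$ into $m^2$ equal squares, called *tiles*, and let $\Gamma$ be the union of their boundaries. Group the tiles into $2^{\tau+1}$ horizontal *dominoes*, each consisting of a left tile and a right tile.

In the source, call $\mathsf Q$ the block of level $0$. A block of level $i<\nu$ contains four blocks of level $i+1$, obtained by shrinking its four quarters by the factor $1-\delta$ about their centres. The $2^\tau$ blocks of level $\nu-1$ are called *hubs*, and the $m^2$ blocks of level $\nu$ are called *pieces*.

Label the hubs by $\{0,1\}^\tau$ and the dominoes by $\{0,1\}^{\tau+1}$. Assign the left tile of the domino $e$ to a piece in the hub $e^-$, and its right tile to a piece in the hub $e^+$. Every hub receives four tiles, so this can be done by a bijection $Q\mapsto P_Q$ between pieces and tiles. Let $h_Q$ be the homothety from $Q$ onto $P_Q$.

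**Lemma 3.1.** *Let $S$ be the complement of the pieces in $\math{Q}$. There is a map $\psi:\mathsf Q\to\mathsf Q$ as in Lemma 2.1, with singular points interior to $S$, such that $\psi=\mathrm{id}$ on $\partial\mathsf Q$, $\psi=h_Q$ on each piece, and*
$$\psi(S)\subset\Gamma,\qquad\int_S|\nabla\psi|^p\,dx\le C\nu\delta\,(m/\delta)^p .$$

*Proof. Step 1. Boundaries of the blocks.* For every block $B$ we define a $Cm$-Lipschitz map $\psi:\partial B\to\Gamma$ such that
$$\psi_\sharp\partial[\![B]\!]=\sum_{Q\subset B}\partial[\![P_Q]\!].\tag{3.1}$$
At levels $0$ and $\nu$ we take the prescribed maps. Any other block contains $r^2$ pieces, where $r$ divides $m$, and has side at least $r/(2m)$.

Consider the subgraph of $\Gamma$ formed by the left side of $\mathsf Q$, the horizontal segments at heights $0,\frac1r,\dots,\frac{r-1}r$, and vertical segments of length at most $1/r$ joining them to a corner of each $P_Q$, $Q\subset B$. It is connected and has length at most $2r+1$. Take a closed path which runs through each of its edges once in each direction, and insert the loops $\partial P_Q$. The resulting path has length at most $10r$. Parametrized at constant speed on $\partial B$, it has the required properties.

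*Step 2. Extension between the blocks.* Let $B$ be a block of level less than $\nu$, and let $F$ be the closure of $B$ minus its four subblocks. Let $F^*$ be the corresponding subset of $B$ when $\delta$ is replaced by $1/2$. A product of two increasing piecewise affine functions gives a homeomorphism $\chi:F\to F^*$ with
$$|\nabla\chi|\le C/\delta,\qquad\det\nabla\chi\ge c/\delta,\qquad|\nabla\chi^{-1}|\le C .$$
Cut $F^*$ along four disjoint segments joining the holes to $\partial B$. Extend $\psi\circ\chi^{-1}$ from $\partial F^*$ to the cuts by paths in $\Gamma$ of length at most $2$. The extension $\gamma$ is $Cm$-Lipschitz.

The cut domain is a disc of fixed shape. Hence, for an interior point $z$, there is a retraction $\pi$ of $F^*\setminus\{z\}$ onto the union of $\partial F^*$ and the cuts, with $|\nabla\pi|\le C\operatorname{diam}B/|x-z|$. Set $\psi:=\gamma\circ\pi\circ\chi$ on $F$. Since $p<2$,
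$$\int_F|\nabla\psi|^p\,dx\le C\delta|B|(m/\delta)^p .$$
Summing over the $\nu$ levels gives the estimate.

Finally, $\det\nabla\psi=0$ in $F$, and $\psi_\sharp\partial[\![F]\!]=0$ by (3.1). By Stokes' theorem, the images of small circles about the singular point vanish as currents. ∎

### 3.2 Iteration

Call $\mathsf Q$ the piece of generation $0$, and start from the identity map. Suppose that the map sends each piece $Q$ of generation $j-1$ onto a square $P_Q$ by a homothety $h_Q$. Divide $Q$ into $H^2\times H^2$ equal squares, the *cells* of generation $j$. On each cell replace $h_Q$ by $h_Q\circ\alpha^{-1}\circ\psi\circ\alpha$, where $\alpha$ is the homothety of the cell onto $\mathsf Q$. This defines the pieces, hubs, tiles and dominoes of generation $j$.

Let $w:\mathsf Q\to\mathsf Q$ be the map obtained after $k$ generations. Put $\ell_j:=(mH^2)^{-j}$. Let $S_j$ be the set of points lying in a piece of generation $j-1$ but in no piece of generation $j$. Since $(1-\delta)^{k\nu}\ge1/2$, the following properties hold.

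- **(a)** The tiles of generation $j$ have side $\ell_j$ and tile $\mathsf Q$. Every $h_Q$ has ratio in $[1,2]$. The hubs of generation $j$ have side in $[\ell_j,2\ell_j]$.
- **(b)** On a piece $Q$ of generation $j$, we have $w\in P_Q$ and $|w-h_Q|\le\sqrt2\,\ell_j/H^2$.
- **(c)** The sets $S_j$ are disjoint, and $w(S_j)$ lies in the boundaries of the tiles of generation $j$.

By Lemmas 2.1 and 3.1, $w$ is Cartesian, $w=\mathrm{id}$ on $\partial\mathsf Q$, and
$$\int_{\mathsf Q}|\nabla w|^p\,dx\le C(km\nu)^p,\qquad0\le\det\nabla w\le4 .\tag{3.2}$$

## 4 A lower bound for the relaxed area

**Proposition 4.1.** *There are absolute constants $c>0$ and $\nu_0$ such that, for $\nu\ge\nu_0$ and all $k\ge1$,*
$$\mathcal A\big(m^2w,(0,1)^2\big)\ge c\,k\,m^4/\nu^3 .$$

*Proof.* Let $v$ be locally Lipschitz in the open square, with
$$\|v-w\|_{L^1}<(\ell_k/H)^3 .\tag{4.1}$$
We must bound the area of $m^2v$ from below. By mollification with a locally finite partition of unity, we may assume that $v$ is smooth. For $1\le j\le k$ set
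$$Z_j:=\{\ell_j/H\le|v-w|\le\ell_jH\}.$$
These sets are disjoint. We claim that, for a small absolute constant $\varepsilon$ and large $\nu$,
$$\int_{Z_j\cup S_j}\big(|\det\nabla v|+m^{-2}|\nabla v|\big)\,dx>\eta:=\frac{\varepsilon^2}{\tau^3}\qquad\text{for every }j .\tag{4.2}$$
The proposition follows by summing over $j$. Indeed, no point belongs to more than two of the sets $Z_j\cup S_j$, and the area integrand of $m^2v$ is at least $\frac12(m^4|\det\nabla v|+m^2|\nabla v|)$.

Suppose that (4.2) fails for some $j$. Write $\ell=\ell_j$, $\rho=\ell/H$, $Z=Z_j$, $S=S_j$. Pieces, cells, hubs and dominoes are now those of generation $j$. Let $P'_Q$ be the square concentric with $P_Q$ of side $\ell/2$.

*Step 1. Most points of $P'_Q$ have an odd number of preimages in $Q$.* Let $E_Q$ be the set of regular values $y\in P'_Q\setminus v(Z)$ having an even number of preimages in $Q$. We show that
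$$\sum_Q|E_Q|\le C(\eta+m^{-2}).\tag{4.3}$$

Set $f:=|v-h_Q|$ on $Q$. By (b) and (4.1), $|\{f>2\rho\}|\le\rho^2$. Take $y\in E_Q$ and put $x_y:=h_Q^{-1}(y)$. If $x\in Q$ and $v(x)=y$, then $x\notin Z$ and $|w(x)-y|\le\sqrt2\ell$. Hence $|w(x)-y|<\rho$, and so $|x-x_y|<2\rho$.

Let $4\rho<t<\ell/16$ and $t<r<2t$. The disc $B_r(x_y)$ lies in $Q$. On it, the degree of $v$ at $y$ is even, while that of $h_Q$ is one. So its boundary contains a point where $f\ge|h_Q-y|>t$.

The radii $r$ for which $f>t$ on the whole circle have measure at most $\rho^2/(2\pi t)<t/2$. All the other circles meet $\{f=t\}$. Therefore
$$\mathcal H^1\big(\{f=t\}\cap B_{2t}(x_y)\big)\ge t/2 .$$
Integrate with respect to $x_y\in h_Q^{-1}(E_Q)$, a set of measure at least $|E_Q|/4$. We obtain $\mathcal H^1(\{f=t\})\ge|E_Q|/(32\pi t)$. Since $\{4\rho<f<\ell/16\}\subset Z$, the coarea formula gives
$$\frac{|E_Q|}{32\pi}\log\frac H{64}\le\int_{Z\cap Q}|\nabla v|\,dx+2|Q| .$$
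As $\log H=m^2\log2$, summing over $Q$ proves (4.3).

*Step 2. Choice of segments in the target.* Let $Y$ be the union of the squares $P'_Q$ corresponding to left tiles, so that $|Y|=1/8$. For $y\in Y$ set $y':=y+(\ell,0)$ and $I_y:=[y,y']$. This segment lies in a domino, at distance at least $\ell/4$ from its boundary.

Put $K:=\varepsilon m^2/\tau^2$. Call $y\in Y$ *admissible* if the following conditions hold.

1. The points $y,y'$ are regular values of $v$, and $y_2$ is a regular value of $v_2$.
2. We have $y,y'\notin v(Z)$ and $y\notin\bigcup E_Q$.
3. We have $\mathcal H^1\big(v^{-1}(I_y)\cap(Z\cup S)\big)\le K\ell$.
4. Let $D$ be the closed disc of radius $\ell H/4$ concentric with the cell corresponding to $y$. Then $D$ is interior to the piece of generation $j-1$ containing that cell.

Condition 1 holds almost everywhere, by Sard's theorem. Condition 2 fails on a set of measure at most $C(\eta+m^{-2})$, by the area formula and (4.3). By the coarea formula,
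$$\int_Y\mathcal H^1\big(v^{-1}(I_y)\cap(Z\cup S)\big)\,dy\le\ell\int_{Z\cup S}|\nabla v_2|\,dx\le\ell\eta m^2 .$$
So condition 3 fails on a set of measure at most $\varepsilon/\tau$. Condition 4 fails on a set of measure at most $C/H$.

For small $\varepsilon$ and large $\nu$, these measures add up to at most $1/(160\tau)$. Hence there is a cell such that all its dominoes, except a proportion at most $1/(20\tau)$, contain an admissible point. Fix this cell, and one admissible point in each of those dominoes.

*Step 3. Lifting the segments.* Let $y$ be one of the chosen points, with $y\in P_Q$ and $y'\in P_{Q'}$. By (a) and (b) for generation $j-1$,
$$|w(x)-z|\le3m\ell+\ell H/2\le\ell H\qquad\text{for }x\in D,\ z\in I_y .$$
Thus $|w-v|<\rho$ on $(D\cap v^{-1}(I_y))\setminus Z$, and there $w$ takes values in the interior of the domino. By (b), (c) and condition 2,
$$D\cap v^{-1}(I_y)\subset Z\cup S\cup Q\cup Q',\qquad D\cap v^{-1}(y)\subset Q,\qquad D\cap v^{-1}(y')\subset Q' .\tag{4.4}$$

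The set $v^{-1}(I_y)$ is a relatively closed one-dimensional manifold, with boundary $v^{-1}(\{y,y'\})$. A component with an endpoint in $Q$ cannot reach $\partial D$. Otherwise, by (4.4), it would have length at least $\ell H/4-m\ell>K\ell$ in $Z\cup S$, contrary to condition 3. Such a component is therefore a compact arc in $D$.

The point $y$ has an odd number of preimages in $Q$. So one of these arcs, say $\gamma$, joins $Q$ to $Q'$. The set $(\gamma\setminus(Q\cup Q'))\cup\partial Q\cup\partial Q'$ is connected and has length at most $(K+8)\ell$. By (a), $\gamma$ meets at most $C(K+1)$ hubs.

*Step 4. Conclusion.* The arcs associated with different dominoes are disjoint, because their images under $v$ are disjoint. The arc of the domino $e$ joins the hubs $e^-$ and $e^+$. Lemma 2.3 gives
$$C\Big(\frac{\varepsilon m^2}{\tau^2}+1\Big)\ge\frac{m^2}{480\,\tau^2}.$$
This is false for small $\varepsilon$ and large $\nu$, which proves (4.2). ∎

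## 5 Cartesian maps with infinite relaxed area

Extend $w$ outside $\mathsf Q$ by a fixed compactly supported Lipschitz map equal to the identity on $\partial\mathsf Q$. The extension, still denoted by $w$, is Cartesian.

*Proof of Theorem 1.1. Step 1. Small maps with large relaxed area.* The hypothesis reads $(4q-1)p<4q$, and implies $p<2$. For $\kappa$ slightly larger than $4q-4$, we can choose $\mu$ with
$$\max\{4q,(3+\kappa)p\}<\mu<4+\kappa .$$
Take $k=\lceil m^\kappa\rceil$ and $a=m^{-\mu/2}$, and define $W_\nu(x):=a\,m^2w(x/a)$. As $\nu\to\infty$, the supports of $W_\nu$ shrink to the origin and $\|W_\nu\|_\infty\to0$. By (3.2),
$$\int|\nabla W_\nu|^p\le C\nu^pm^{(3+\kappa)p-\mu}\to0,\qquad\int|\det\nabla W_\nu|^q\le Cm^{4q-\mu}\to0 .$$
On the other hand, Proposition 4.1 and scaling give
$$\mathcal A\big(W_\nu,(0,a)^2\big)\ge c\,m^{4+\kappa-\mu}/\nu^3\to\infty .\tag{5.1}$$

*Step 2. Making a map constant on a disc.* Let $u\in X^{p,q}$, and let $U\subset\Omega$ be open and nonempty. After a translation, assume that $0\in U$ is a Lebesgue point of $u$ and of $g:=|\nabla u|^p+|\det\nabla u|^q$.

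For small $r$, let $\Phi$ be zero on $B_r$, equal to $2(|x|-r)x/|x|$ on $B_{2r}\setminus B_r$, and the identity elsewhere. On the annulus, $\det\nabla\Phi\ge|\Phi|/r$. So $u_r:=u\circ\Phi$ satisfies
$$\int_{B_{2r}}\big(|\nabla u_r|^p+|\det\nabla u_r|^q\big)\le Cr\int_{B_{2r}}\frac{g(x)}{|x|}\,dx\le Cr^2 .$$
Replacing $\Phi$ on $B_{r+\theta}$ by the homothety with the same boundary values gives a bi-Lipschitz map $\Phi_\theta$. The Cartesian maps $u\circ\Phi_\theta$ converge to $u_r$ in the distance of $X^{p,q}$ as $\theta\to0$, since $0$ is a Lebesgue point. Hence $u_r\in X^{p,q}$, and $u_r\to u$ as $r\to0$.

*Step 3. The category argument.* Let $0<\theta<1$. For large $\nu$, the map $(1-\theta)u_r+W_\nu$ belongs to $X^{p,q}$, because $u_r$ is constant near the support of $W_\nu$. These maps can be taken arbitrarily close to $u$, and by (5.1) their relaxed areas in $U$ are unbounded.

Therefore, for every $L$, the closed set $\{u\in X^{p,q}:\mathcal A(u,U)\le L\}$ has empty interior. Letting $L$ range over the integers and $U$ over a countable basis proves the theorem. ∎

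*Proof of Corollary 1.3.* Let $u_0$ be given by Theorem 1.1 and Baire's theorem, on a disc containing the projection of $\Omega$ onto the first two coordinates. The map $u(x):=(u_0(x_1,x_2),0)$ is Cartesian, since its graph is a product.

Suppose that $v_i\to u$ in $L^1$ on a cube, with bounded areas. Along a subsequence, the convergence holds on almost every slice parallel to the $(x_1,x_2)$-plane. The area integrand of $v_i$ dominates that of its first two components on the slice. By Fatou's lemma, $u_0$ would have finite relaxed area on a square, a contradiction. ∎

*Proof of Corollary 1.4.* After a homothety depending only on $\Omega$, assume that $\Omega$ contains the support of $w$. Take $k=m$ and $u=m^2w$. Then
$$\mathbf M(G_u)\le Cm^4\nu,\qquad\mathcal A(u,\Omega)\ge c\,m^5/\nu^3 .$$

Apply the deformation theorem, in White's form [20], to the compactly supported cycle $G_u-G_0$. For almost every translate of the cubical grid of mesh $h$ in $\mathbb R^4$, it gives a cycle whose coefficient on each $2$-cell is the intersection number of $G_u-G_0$ with the dual cell. The mean of its mass over the translates is at most $C\,\mathbf M(G_u-G_0)$.

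Choose a translate satisfying this bound, and add the horizontal plane of the grid nearest to $G_0$. We obtain a Cartesian current of mass at most $Cm^4\nu$ over $\Omega$. On each square of the grid, its underlying map $u_h$ equals the lattice point nearest to the value of $u$ at the centre.

Since $u$ is bounded and continuous almost everywhere, $u_h\to u$ in $L^1$. By lower semicontinuity, $\mathcal A(u_h,\Omega)/\mathcal M(u_h,\Omega)\ge c\,m/\nu^4$ for small $h$. ∎

## 6 Cartesian maps with finite relaxed area

In this section we prove Theorem 1.2; the notation is independent of Sections 3–5. For $p\ge2$ it suffices to mollify $u$. So we assume $1<p<2$, which forces $q>1$. Fix $s\in(1,p)$ so close to $1$ that
$$\frac sp+\frac{1-s/2}q\le1,\tag{6.1}$$
and put $\alpha:=\frac12(1-\frac1s)$. Constants may depend on $s$.

For a dyadic square $Q$, let $\ell_Q$ be its side, $z_Q$ its centre, and $Q^*:=11Q$ its concentric enlargement. Cover $\overline U$ by finitely many dyadic squares of equal size with $Q^*\subset\Omega$, called *initial*. We only consider dyadic squares contained in them.

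### 6.1 A stopping time decomposition

Let $u_Q$ and $A_Q$ be the means of $u$ and $\nabla u$ on $Q$, and set $a_Q(x):=u_Q+A_Q(x-z_Q)$. Divide $Q^*$ into $4^j$ equal squares, and let $F_j$ be the function equal on each of them to the mean of $\nabla u$. Define
$$b_j:=\Big(\frac1{|Q^*|}\int_{Q^*}|F_j-F_0|^s\Big)^{1/s},\qquad\beta_Q:=\sup_j2^{-\alpha j}b_j,\qquad\sigma_Q:=1+|A_Q|+\beta_Q .$$

**Lemma 6.1 (Approximation along lines).** *If $Q'$ is $Q$ or a child of $Q$, then $|A_{Q'}-F_0|\le C\beta_Q$. Moreover, for $i=1,2$,*
$$\int\sup_{9Q\cap\{x_i=t\}}|u-a_Q|\,dt\le C\beta_Q\ell_Q^2 .\tag{6.2}$$

*Proof.* We may assume that $\ell_Q=1$ and $F_0=0$. The function $F_{i+1}-F_i$ has $L^s$ norm at most $C2^{\alpha i}\beta_Q$. It has mean zero on each square of the $i$-th subdivision. Only the squares meeting $\partial Q'$ contribute to its integral over $Q'$, and their total area is at most $C2^{-i}$. By Hölder's inequality this integral is at most $C2^{-\alpha i}\beta_Q$. Summing over $i$ proves the first assertion.

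For $\varphi\in C_c^\infty(B_1)$ write $\varphi_j(x)=4^j\varphi(2^jx)$. The same cancellation gives
$$\|\varphi_j*\nabla u\|_{L^s(9Q)}\le C\|F_j\|_{L^s}+C\sum_{i\ge j}2^{j-i}\|F_{i+1}-F_i\|_{L^s}\le C2^{\alpha j}\beta_Q .$$
Let $\varphi$ be a mollifier, and set $f_j:=(\varphi_{j+1}-\varphi_j)*u$. The function $\varphi_1-\varphi_0$ is the divergence of a smooth field supported in $B_1$. Hence
$$2^j\|f_j\|_{L^s(9Q)}+\|\nabla f_j\|_{L^s(9Q)}\le C2^{\alpha j}\beta_Q .$$
On each coordinate segment across $9Q$ we have $\sup|f_j|^s\le C2^j\int(|f_j|^s+2^{-js}|\nabla f_j|^s)$. So the $L^s(dt)$ norm of this supremum is at most $C2^{-\alpha j}\beta_Q$.

Sum over $j$, and use $|\nabla(\varphi_0*u)|\le C\beta_Q$. This gives (6.2) with a constant in place of $a_Q$. That constant differs from $u_Q$ by at most $C\beta_Q$, and $|A_Q|\le C\beta_Q$, so (6.2) follows. ∎

Let $\varepsilon>0$ be a small constant, to be fixed in Lemma 6.3. Call $Q$ *good* if $\beta_Q\le\varepsilon\sigma_Q$, and *bad* otherwise. Good squares satisfy $\sigma_Q\le2(1+|A_Q|)$.

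We partition the dyadic squares into families $\mathcal S(R)$, indexed by squares $R$ called *tops*. The initial squares are tops.

- If a top $R$ is bad, set $\mathcal S(R):=\{R\}$.
- If a top $R$ is good, $\mathcal S(R)$ consists of the squares $Q\subset R$ such that every dyadic $Q'$ with $Q\subset Q'\subset R$ is good and satisfies $|A_{Q'}-A_R|\le\varepsilon\sigma_R$.

The children of members of $\mathcal S(R)$ which are not in $\mathcal S(R)$ are new tops, called the *successors* of $R$. Notice that $\sigma_Q\le4\sigma_R$ for $Q\in\mathcal S(R)$.

**Lemma 6.2 (Packing of the tops).** *For every dyadic square $Q_0$,*
$$\sum_{R\subset Q_0,\ R\text{ top}}\sigma_R^s|R|\le C_\varepsilon\int_{Q_0^*}(1+|\nabla u|)^s\,dx .$$

*Proof.* Let $\Delta(\eta,\xi):=|\eta|^s-|\xi|^s-s|\xi|^{s-2}\xi\cdot(\eta-\xi)\ge0$. By homogeneity and strict convexity,
$$\Delta(\eta,\xi)\ge c_\theta|\eta-\xi|^s\qquad\text{if }|\eta-\xi|\ge\theta|\xi| .\tag{6.3}$$

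*Step 1. Bad squares.* If $Q$ is bad, then $\sigma_Q+|F_0|\le C_\varepsilon\beta_Q$. Choose $j$ with $b_j\ge2^{\alpha j}\beta_Q/2$. The set $\{|F_j-F_0|\ge b_j/2\}$ carries at least half of $\int_{Q^*}|F_j-F_0|^s$. So (6.3) gives
$$\sigma_Q^s|Q|\le C_\varepsilon2^{-\alpha sj}\int_{Q^*}\big(|F_j|^s-|F_0|^s\big).$$

The four quarters of a square $Q^*$ are again enlargements of dyadic squares. Since $11$ is odd, each such enlargement is a quarter of exactly one other. For fixed $j$, the sum over $Q\subset Q_0$ of the last integrals is therefore bounded by a telescoping sum, which is at most $121\,j\int_{Q_0^*}|\nabla u|^s$. Summing over $j$ proves the required bound for all bad squares in $Q_0$.

*Step 2. Good tops.* A good child $R'$ of a bad square $R$ has $\sigma_{R'}\le C\sigma_R$, by Lemma 6.1. The good tops which are maximal among the tops in $Q_0$ do not overlap, and are estimated by Jensen's inequality.

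Every remaining top $R'$ is a good successor of a good top $R\subset Q_0$, and satisfies $|A_{R'}-A_R|>\varepsilon\sigma_R$. By (6.3), $\sigma_{R'}^s\le C_\varepsilon\Delta(A_{R'},A_R)$. Set $V(R):=\int_R\Delta(\nabla u,A_R)$, so that $0\le V(R)\le\int_R|\nabla u|^s$. Summing over the successors of $R$,
$$V(R)\ge\sum_{R'}\int_{R'}\Delta(\nabla u,A_R)=\sum_{R'}\big(V(R')+|R'|\,\Delta(A_{R'},A_R)\big).$$
Iterating this inequality completes the proof. ∎

### 6.2 The map associated with a top

Put $D_R:=|R|^{-1}\int_{R^*}|\det\nabla u|\,dx$. The next lemma is the only place where $u$ needs to be Cartesian.

**Lemma 6.3.** *If $\varepsilon$ is small enough, then for every top $R$ there is a $C\sigma_R$-Lipschitz map $v_R:R\to\mathbb R^2$ such that*
$$|v_R(z_Q)-u_Q|\le C\sigma_R\ell_Q\qquad\text{for all }Q\in\mathcal S(R)\text{ with }\ell_Q\ge2^{-J},\tag{6.4}$$
$$\int_R|\det\nabla v_R|\,dx\le C\big(\sigma_R+\min\{\sigma_R^2,D_R\}\big)|R| .\tag{6.5}$$
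*Here $J$ is any prescribed integer with $2^{-J}\le\ell_R$, and $C$ does not depend on $J$.*

*Proof.* If $R$ is bad, take $v_R\equiv u_R$. Suppose that $R$ is good. Write $\sigma=\sigma_R$ and $A=A_R$, and let $\mathcal S$ be the finite family of squares in (6.4). The function
$$d(x):=\min_{Q\in\mathcal S}\big(|x-z_Q|+\ell_Q\big)$$
is positive and $1$-Lipschitz. In this proof $C$ does not depend on $\varepsilon$.

*Step 1. A first approximation.* Set $c_Q:=u_Q-Az_Q$. Let $Q\in\mathcal S$, and let $Q'$ be a child of $Q$ or an adjacent square of the same size. By (6.2), $|c_Q-c_{Q'}|\le C\varepsilon\sigma\ell_Q$. Passing through ancestors until they are adjacent or equal, we obtain
$$|c_Q-c_{Q'}|\le\Lambda\big(|z_Q-z_{Q'}|+\ell_Q+\ell_{Q'}\big)\qquad\text{for all }Q,Q'\in\mathcal S,$$
with $\Lambda=C\varepsilon\sigma$. Define $g=(g_1,g_2)$ componentwise by
$$g(x):=Ax+\min_{Q\in\mathcal S}\big[c_Q+\Lambda(|x-z_Q|+\ell_Q)\big].$$
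Then
$$|\nabla g-A|\le C\varepsilon\sigma,\qquad|g-a_Q|\le C\varepsilon\sigma\ell_Q\quad\text{on }9Q,\ Q\in\mathcal S .\tag{6.6}$$

If $\sigma\le4$, take $v_R=g$. Otherwise $|A|\ge\sigma/2$. After permuting and reflecting coordinates, $A_{11}\ge\sigma/4$ is an entry of largest absolute value. For small $\varepsilon$, the map $g$ is $2\sigma$-Lipschitz and
$$\partial_1g_1\ge\sigma/8,\qquad|\partial_2g_1|\le2\,\partial_1g_1 .\tag{6.7}$$

*Step 2. Definition of $v_R$.* By (6.7), $\Xi(x):=(g_1(x),x_2)$ is a bi-Lipschitz homeomorphism of the plane. Define
$$h^\pm(y_1,t):=(g_2\pm\sigma d)\big(\Xi^{-1}(y_1,t)\big).$$
Write $R=I_1\times I_2$. For each $y_1$, apply Lemma 2.4 to the obstacles $h^\pm(y_1,\cdot)$ on $I_2$. This gives a function $h(y_1,t)$ and a number of alternations $n(y_1,y_2)$. Like the obstacles, $h$ is $C$-Lipschitz in $y_1$ and $C\sigma$-Lipschitz in $t$.

The map $v_R:=(g_1,h\circ\Xi)$ is $C\sigma$-Lipschitz. It satisfies $|v_R-g|\le\sigma d$, which gives (6.4). Also $\det\nabla v_R=\partial_1g_1\,(\partial_th)\circ\Xi$, so
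$$\int_R|\det\nabla v_R|\,dx\le\int_{g_1(R)\times\mathbb R}n(y)\,dy .$$
The left-hand side is at most $C\sigma^2|R|$ by the Lipschitz bound. By the area formula, (6.5) will follow if we prove that
$$\text{almost every }y\in g_1(R)\times\mathbb R\text{ has at least }n(y)\text{ preimages under }u\text{ in }R^* .\tag{6.8}$$
Preimages are counted as in Lemma 2.2.

*Step 3. Rectangles on whose boundaries $u$ is close to $g$.* For every $x\in7R$ there is $Q\in\mathcal S$ with $x\in7Q$ and $\ell_Q\le d(x)$. To see this, start from a square attaining the minimum in $d(x)$, and take its largest ancestor in $\mathcal S$ of side at most $d(x)$.

Let $\kappa=10^{-4}$. By (6.2), (6.6) and Chebyshev's inequality, we can surround $x$ by a rectangle whose sides are at distances between $\kappa\ell_Q$ and $2\kappa\ell_Q$ from $x$, and on whose boundary $|u-g|\le C\varepsilon\sigma\ell_Q/\kappa$. Each side can be chosen in a set of positive measure.

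For small $\varepsilon$, compactness therefore gives a finite cover of $7R$ by rectangles $T_1,T_2,\dots\subset R^*$ such that
$$\operatorname{diam}T_a\le\frac{\min_{T_a}d}{800},\qquad|u-g|\le\frac{\sigma d}{200}\quad\text{on }\partial T_a .\tag{6.9}$$
We choose the sides so that Lemma 2.2 applies to all the rectangles of the grid which they generate. Let $\omega_a:=T_a\setminus\bigcup_{b<a}T_b$.

*Step 4. Proof of (6.8).* Let $y_1\in g_1(R)$. By (6.7), the level curve $\gamma(t):=\Xi^{-1}(y_1,t)$, $t\in I_2$, lies in $5I_1\times I_2$. Let $t_0<\dots<t_n$ be times of alternation for $y$. This means that
$$|g_2(\gamma(t_i))-y_2|\ge\sigma d(\gamma(t_i)),$$
and that the differences on the left have alternating signs.

On the boundary of $V_i:=7I_1\times[t_{i-1},t_i]$, the function $g_1-y_1$ vanishes only at $\gamma(t_{i-1})$ and $\gamma(t_i)$. It changes sign at both points. Hence $\deg(g,V_i,y)=\pm1$.

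For $x$ on the horizontal side at height $t_i$, (6.7) gives
$$\sigma d(x)\le|g_2(x)-y_2|+3\sigma|x-\gamma(t_i)|\le25\,|g(x)-y| .$$
On the vertical sides, $|g_1-y_1|\ge\sigma\ell_R/8$ and $d\le5\ell_R$. So $|g-y|\ge\sigma d/40$ on $\partial V_i$. By (6.9), we then have $|g-y|\ge\sigma d/50$ on the union $E_i$ of the rectangles $T_a$ meeting $\partial V_i$.

Assign each $\omega_a$ which meets $\bigcup V_i$ to one of the $V_i$ that it meets. Let $W_i$ be the union of the sets assigned to $V_i$. The sets $W_i$ are disjoint, and $W_i$ coincides with $V_i$ outside $E_i$. Consequently $\partial W_i\subset E_i$ and $\deg(g,W_i,y)=\pm1$.

By (6.9), $|u-g|<|g-y|$ on $\partial W_i$. So $u|_{\partial W_i}$ also has winding number $\pm1$ about $y$. By Lemma 2.2, unless $y$ belongs to a fixed null set, each of the $n$ sets $W_i$ contains a preimage of $y$. This proves (6.8). ∎

### 6.3 Proof of Theorem 1.2

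*Step 1. Summability.* Define
$$e(R):=\big(\sigma_R+\min\{\sigma_R^2,D_R\}\big)|R|\le2\,\sigma_R^s(1+D_R)^{1-s/2}|R| .$$
Let $f:=(1+|\nabla u|)^s$. Let $M$ be the uncentred maximal operator, applied to functions extended by zero outside $\Omega$. Applying Lemma 6.2 to the maximal tops with $D_R>t$, we get
$$\sum_{R\text{ top},\ D_R>t}\sigma_R^s|R|\le C\int_{\{M(\det\nabla u)>ct\}}Mf\,dx .$$
Integration in $t$ gives
$$\sum_{R\text{ top}}e(R)\le C\int_\Omega Mf\,\big(1+M(\det\nabla u)\big)^{1-s/2}dx<\infty .\tag{6.10}$$
The integral is finite by (6.1), since $Mf\in L^{p/s}$ and $M(\det\nabla u)\in L^q$.

*Step 2. Piecewise Lipschitz approximations.* Fix a large $J$, and consider only tops of side at least $2^{-J}$. Each dyadic square $Q$ of side $2^{-J}$ belongs to exactly one family $\mathcal S(R)$. Set $u^J:=v_R$ on $Q$. By (6.4),
$$\sum_{\ell_Q=2^{-J}}\int_Q|u^J-u_Q|\,dx\le C2^{-J}\sum_Re(R).$$
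Hence $u^J\to u$ in $L^1(U)$.

*Step 3. Removing the jumps.* Let $R'$ be a successor of $R$, with centre $z$. By (6.2) and (6.4), applied to $R'$ and to its dyadic parent,
$$|v_R(z)-v_{R'}(z)|\le C(\sigma_R+\sigma_{R'})\ell_{R'} .$$
Define a Lipschitz homotopy $\Theta:\partial R'\times[0,1]\to\mathbb R^2$ from $v_R$ to $v_{R'}$ in three stages. First compose $v_R$ with the radial contraction of $\partial R'$ to $z$. Then move along the segment from $v_R(z)$ to $v_{R'}(z)$. Finally compose $v_{R'}$ with the radial expansion from $z$ to $\partial R'$.

Place this homotopy in the collar $R'\setminus(1-\theta)R'$. As $\theta\to0$, the upper limit of the area of its graph is at most
$$C(\sigma_R+\sigma_{R'})|R'|+\int_{R'}\big(|\det\nabla v_R|+|\det\nabla v_{R'}|\big)\,dx .\tag{6.11}$$
Indeed, the tangential derivative contributes $O(\theta)$, and the transversal derivative contributes at most $C\iint|\partial_t\Theta|$. The integral of the absolute Jacobian is invariant under reparametrization.

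We now proceed from the smallest tops to the largest. On a top $R$, use $v_R$ outside its successors. On a successor $R'$, use the collar just described, and fill $(1-\theta)R'$ with the map already constructed on $R'$, rescaled in the source. The result is Lipschitz and equals $v_R$ on $\partial R$. On each initial square, insert one more collar joining $v_R$ to zero.

We obtain Lipschitz maps on $U$ which converge to $u^J$ in $L^1$ as $\theta\to0$. The successors of a given top do not overlap. So, adding (6.11) over all tops and using (6.5), we find
$$\mathcal A(u^J,U)\le C\sum_{R\text{ top}}e(R)+C\sum_{R\text{ initial}}\ell_R|u_R| .$$
By (6.10), this bound is finite and independent of $J$. Lower semicontinuity gives $\mathcal A(u,U)<\infty$. ∎
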